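\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{definitionnonum}{Definition}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic metrics and totally geodesic submanifolds]{Generic Metrics and Totally Geodesic Submanifolds: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, on a closed manifold of dimension $n\geq 3$, the metrics without nontrivial totally geodesic submanifolds contain an open and dense set in the $C^{q}$--topology for every $q\geq 3$. Murphy and Wilhelm stated this for $n\geq 4$ and $q\geq 2$. We show that the remaining case, $q=2$, is false, and that small surfaces are the only reason for its failure.
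\end{abstract}

\maketitle

Spivak expected a Riemannian manifold chosen at random to have no totally geodesic submanifolds apart from the obvious ones (\cite{spivak}, p.~39). Tsukada gave explicit examples with this property in \cite{tsukada}. Call a submanifold of an $n$--manifold \emph{nontrivial} if its dimension lies in $\{2,\ldots ,n-1\}$. The main theorem of Murphy and Wilhelm \cite{MW} is the following statement, asserted there for $n\geq 4$ and all finite $q\geq 2$.

\begin{theoremlet}\label{main}
Let $M$ be a closed, smooth manifold of dimension $n\geq 3$, and let $3\leq q\leq \infty$. There is a $C^{q}$--open and dense set of Riemannian metrics on $M$, none of which has a nontrivial immersed totally geodesic submanifold.
\end{theoremlet}

As in \cite{MW}, the submanifolds may be incomplete and arbitrarily small. Theorem \ref{main} covers every case of the statement in \cite{MW} except $q=2$. That case is false, for every $M$.

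\begin{theoremlet}\label{counter}
On a closed, smooth manifold of dimension $n\geq 3$, the metrics that have an embedded totally geodesic surface are dense in the $C^{2}$--topology.
\end{theoremlet}

The surfaces in Theorem \ref{counter} are small disks, and nothing else goes wrong when $q=2$. Say that a submanifold $N$ has \emph{inradius at least $r$} if, for some $p\in N$, the exponential map of $N$ is defined on the open $r$--ball in $T_{p}N$. A complete submanifold has this property for all $r$.

\begin{theoremlet}\label{C2}
Let $M$ be a closed, smooth manifold of dimension $n\geq 3$, and let $r>0$. There is a $C^{2}$--open and dense set of metrics on $M$ that have
\begin{enumerate}
\item no immersed totally geodesic submanifold of dimension $l$ with $3\leq l\leq n-1$, and
\item no immersed totally geodesic surface of inradius at least $r$.
\end{enumerate}
\end{theoremlet}

Following \cite{MW}, we replace submanifolds by tangent planes, which form a compact space.

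\begin{definitionnonum}
Let $2\leq l\leq n-1$. An $l$--plane $P\subset T_{p}M$ is partially geodesic if
\begin{equation*}
R(X,Y)Z\in P\quad \text{for all }X,Y,Z\in P.
\end{equation*}
It is nearly geodesic if, in addition,
\begin{equation*}
(\nabla _{W}R)(X,Y)Z\in P\quad \text{for all }W,X,Y,Z\in P.
\end{equation*}
\end{definitionnonum}

The first notion is the one in \cite{MW}, by polarization and the first Bianchi identity. Such planes are also called curvature--invariant \cite{tsukada}. The vector fields tangent to a totally geodesic submanifold are closed under covariant differentiation, so the tangent planes of a nontrivial totally geodesic submanifold are nearly geodesic. Thus Theorem \ref{main} follows from

\begin{theoremlet}\label{nearly}
Let $M$ be a closed, smooth manifold of dimension $n\geq 3$, and let $3\leq q\leq \infty$. The metrics with no nearly geodesic planes form an open and dense set in the $C^{q}$--topology.
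\end{theoremlet}

Openness is immediate. The tensors $R$ and $\nabla R$ depend continuously on the metric in the $C^{3}$--topology, and the Grassmann bundles of $M$ are compact. So a $C^{3}$--limit of metrics with nearly geodesic planes again has one.

Density comes from a dimension count. Put $c=n-l$. The $l$--planes tangent to $M$ depend on $l+c+lc$ parameters. We exhibit $3lc$ equations that hold at every nearly geodesic plane and whose left sides can be moved independently by a cubic perturbation of the metric. Since $l\geq 2$ and $c\geq 1$,
\begin{equation}\label{count}
l+c+lc<3lc. \tag{$*$}
\end{equation}
There are more equations than unknowns, so almost every perturbation leaves no solution.

Section \ref{notation} fixes notation. Section \ref{local} shows that the $3lc$ equations are independent, and Section \ref{global} deduces Theorem \ref{nearly}. This completes the proof of Theorem \ref{main}. Section \ref{sec C2} treats the $C^{2}$--topology.

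\begin{remarknonum}
The argument in \cite{MW} passes through the claim (Theorem C there) that generic metrics have no partially geodesic planes. This holds for $l\geq 3$ (Proposition \ref{high}). It fails for $l=2$, whatever the value of $q$, because a plane of maximal sectional curvature is partially geodesic (Proposition \ref{two planes}). The gap is in the use of Part 2 of Lemma 2.1 in Section 3 of \cite{MW}. That estimate says that a deformation changes the obstruction on an open set of planes, which does not prevent the obstruction from acquiring new zeros in that set. No result of \cite{MW} is used below.
\end{remarknonum}

\begin{remarknonum}
The closest earlier argument is due to Lytchak and Petrunin \cite{LP}. For $n\geq 3$ they obtain a dense $G_{\delta }$ in the $C^{2}$--topology, and their proof yields Theorem \ref{main} for sufficiently large $q$. They count conditions on high order derivatives of $R$ along one vector, using a formula of Kowalski and Belger, semialgebraic stratification, and Thom's transversality theorem. We also count conditions, but we differentiate in two directions of the plane. One derivative then suffices, the computation becomes linear, and those tools are not needed.

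Bryant sketched an argument in dimension $3$ in \cite{bryant}. El-Hasan and Wilhelm \cite{EW} state the case $n=3$ of Theorem \ref{main}, for finite $q$, and approach it by adding components of $\nabla R$ to the obstruction of \cite{MW}. Our Section \ref{global} is the standard proof of the easy case of parametric transversality. Compare Larsson \cite{larsson}, who applies transversality to curvature conditions in Lorentzian geometry and credits the method to Rendall.
\end{remarknonum}

\section{Notations and Conventions}\label{notation}

All metrics are smooth, and $M$ is closed of dimension $n\geq 3$. For $2\leq l\leq n-1$ we put $c=n-l$ and let $\mathcal{G}_{l}(M)$ be the bundle of $l$--planes tangent to $M$. It is a compact manifold of dimension $n+lc=l+c+lc$.

We write $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, with the sign for which $R(X,Y,Y,X)$ is the sectional curvature when $X,Y$ are orthonormal. In coordinates $x^{1},\ldots ,x^{n}$,
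\begin{align}
\Gamma _{ij,k}&=g(\nabla _{\partial _{i}}\partial _{j},\partial _{k})=\tfrac{1}{2}\left( \partial _{i}g_{jk}+\partial _{j}g_{ik}-\partial _{k}g_{ij}\right) ,\label{christoffel}\\
R_{ijkm}&=L(g)_{ijkm}+\sum_{a,b}g^{ab}\left( \Gamma _{ik,a}\Gamma _{jm,b}-\Gamma _{jk,a}\Gamma _{im,b}\right) ,\label{curvature}
\end{align}
where $L$ is the linear operator
\begin{equation}\label{L}
L(h)_{ijkm}=\tfrac{1}{2}\left( \partial _{i}\partial _{k}h_{jm}+\partial _{j}\partial _{m}h_{ik}-\partial _{i}\partial _{m}h_{jk}-\partial _{j}\partial _{k}h_{im}\right) .
\end{equation}

Given an $l$--plane $P\subset T_{p}M$, coordinates are \emph{adapted to $(g,P)$} if they are normal coordinates for $g$ at $p$ and $\partial _{1},\ldots ,\partial _{l}$ span $P$. The index $\alpha $ always runs over $\{l+1,\ldots ,n\}$. For $j\in \{1,\ldots ,l\}$ we set $j^{\prime }=2$ if $j=1$, and $j^{\prime }=1$ otherwise. Thus $j^{\prime }$, $j$, and $\alpha $ are distinct.

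\section{The Local Construction}\label{local}

Fix a metric $g$, an $l$--plane $P\subset T_{p}M$, and adapted coordinates. Objects belonging to a second metric $\tilde{g}$ carry a tilde.

\begin{lemma}\label{linear}
If $\tilde{g}=g+h$ and $h=O(|x|^{2})$, then at $p$,
\begin{align*}
\tilde{R}_{ijkm}-R_{ijkm}&=L(h)_{ijkm},\\
(\tilde{\nabla}_{a}\tilde{R})_{ijkm}-(\nabla _{a}R)_{ijkm}&=\partial _{a}L(h)_{ijkm}.
\end{align*}
\end{lemma}

\begin{proof}
The Christoffel symbols of both metrics vanish at $p$. So for both metrics the sum in (\ref{curvature}) is $O(|x|^{2})$, and covariant derivatives at $p$ are partial derivatives.
\end{proof}

Let $\Phi (\tilde{g})\in \mathbb{R}^{3lc}$ be the list of the values at $p$ of
\begin{equation*}
\tilde{R}_{j^{\prime }jj\alpha },\quad (\tilde{\nabla}_{1}\tilde{R})_{j^{\prime }jj\alpha },\quad (\tilde{\nabla}_{2}\tilde{R})_{j^{\prime }jj\alpha }\qquad (1\leq j\leq l<\alpha \leq n).
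\end{equation*}
It depends only on the $3$--jet of $\tilde{g}$ at $p$.

\begin{lemma}\label{independent}
For every $\xi \in \mathbb{R}^{3lc}$ there is a symmetric $2$--tensor $h=O(|x|^{2})$, defined near $p$, so that for all small $t$,
\begin{equation*}
\Phi (g+th)=\Phi (g)+t\xi .
\end{equation*}
\end{lemma}

\begin{proof}
For each pair $(j,\alpha )$, let $u_{j\alpha }(x^{1},x^{2})$ be the affine function whose value and two partial derivatives at $0$ are the three corresponding entries of $\xi $. Choose a polynomial $U_{j\alpha }(x^{1},x^{2})$ with $\partial _{j^{\prime }}U_{j\alpha }=u_{j\alpha }$ and $U_{j\alpha }(0)=0$, and set
\begin{equation*}
h=-2\sum_{j=1}^{l}\sum_{\alpha }x^{\alpha }\,U_{j\alpha }\,(dx^{j})^{2}.
\end{equation*}
Since $h$ is diagonal and $j^{\prime },j,\alpha $ are distinct, only one term of (\ref{L}) survives:
\begin{equation*}
L(h)_{j^{\prime }jj\alpha }=-\tfrac{1}{2}\,\partial _{j^{\prime }}\partial _{\alpha }h_{jj}=u_{j\alpha }.
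\end{equation*}
Now apply Lemma \ref{linear} to $th$.
\end{proof}

\section{The Global Construction}\label{global}

Embed $M$ in some $\mathbb{R}^{d}$, with coordinates $z^{1},\ldots ,z^{d}$. Let $V$ be the finite dimensional space of restrictions to $M$ of symmetric $2$--tensors on $\mathbb{R}^{d}$ whose coefficients are polynomials of degree at most $3$. Near any $p\in M$, some $n$ of the functions $z^{a}$ are coordinates on $M$. Hence every $3$--jet of a symmetric $2$--tensor at $p$ is the $3$--jet of an element of $V$.

Fix a metric $g$, and let $B\subset V$ be the open set of $h$ for which $g+h$ is positive definite. As $h\rightarrow 0$ in $V$, $g+h\rightarrow g$ smoothly. So the density assertion of Theorem \ref{nearly} follows from

\begin{proposition}\label{ae}
For almost every $h\in B$, the metric $g+h$ has no nearly geodesic planes.
\end{proposition}

\begin{proof}
Fix $l\in \{2,\ldots ,n-1\}$, and set
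\begin{equation*}
\mathcal{Z}=\left\{ (h,Q)\in B\times \mathcal{G}_{l}(M)\mid Q\text{ is nearly geodesic for }g+h\right\} .
\end{equation*}
We must show that the projection of $\mathcal{Z}$ to $V$ has measure zero.

Let $(h_{0},P)\in \mathcal{Z}$ with $P\subset T_{p}M$. Put $g_{0}=g+h_{0}$, and take coordinates adapted to $(g_{0},P)$. Each $Q\in \mathcal{G}_{l}(M)$ near $P$ has a unique basis of the form
\begin{equation*}
e_{j}=\partial _{j}+\sum_{\alpha }A_{j}^{\alpha }\partial _{\alpha }\qquad (1\leq j\leq l),
\end{equation*}
and is annihilated by the covectors $\theta ^{\alpha }=dx^{\alpha }-\sum_{j}A_{j}^{\alpha }dx^{j}$. Let $F(h,Q)\in \mathbb{R}^{3lc}$ be the list of the numbers
\begin{equation*}
\theta ^{\alpha }\bigl( R(e_{j^{\prime }},e_{j})e_{j}\bigr) ,\qquad \theta ^{\alpha }\bigl( (\nabla _{e_{k}}R)(e_{j^{\prime }},e_{j})e_{j}\bigr) \quad (k=1,2),
\end{equation*}
where $R$ and $\nabla $ belong to $g+h$. The map $F$ is smooth near $(h_{0},P)$ and vanishes on $\mathcal{Z}$.

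Given $\xi \in \mathbb{R}^{3lc}$, apply Lemma \ref{independent} to $(g_{0},P)$, and choose $\eta \in V$ with the same $3$--jet at $p$ as the resulting tensor. At $Q=P$ we have $e_{j}=\partial _{j}$ and $\theta ^{\alpha }=dx^{\alpha }$, and the matrix of $g_{0}+t\eta $ at $p$ is the identity. Therefore
\begin{equation*}
F(h_{0}+t\eta ,P)=\Phi (g_{0}+t\eta )=F(h_{0},P)+t\xi .
\end{equation*}
So $F$ is a submersion at $(h_{0},P)$. Near this point, $\mathcal{Z}$ lies in the submanifold $F^{-1}(0)$, whose dimension is, by (\ref{count}),
\begin{equation*}
\dim V+(l+c+lc)-3lc<\dim V.
\end{equation*}
By second countability, countably many such submanifolds cover $\mathcal{Z}$. A smooth map from a manifold of dimension less than $\dim V$ into $V$ has an image of measure zero (\cite{lee}, Corollary 6.11). Hence the projection of $\mathcal{Z}$ has measure zero.
\end{proof}

This proves Theorems \ref{nearly} and \ref{main}.

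\section{The $C^{2}$--Topology}\label{sec C2}

We first prove Theorem \ref{counter}. The starting point is the familiar first derivative test for sectional curvature.

\begin{proposition}\label{two planes}
For every metric on $M$ and every $p\in M$, there is a partially geodesic $2$--plane in $T_{p}M$.
\end{proposition}

\begin{proof}
Let $P$ maximize sectional curvature among the $2$--planes in $T_{p}M$. Let $X,Y$ be an orthonormal basis of $P$, and let $\nu \perp P$ be a unit vector. Differentiating the curvature of $\mathrm{span}\{X\cos t+\nu \sin t,\,Y\}$ at $t=0$ gives $R(X,Y,Y,\nu )=0$. Exchanging $X$ and $Y$ gives $R(Y,X,X,\nu )=0$. So $R(X,Y)$ preserves $P$, and $P$ is partially geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Given $g$, choose a partially geodesic $2$--plane $P\subset T_{p}M$ and adapted coordinates. Identify $x$ with $\sum x^{a}\partial _{a}\in T_{p}M$. By Riemann's expansion in normal coordinates, the second order Taylor polynomial of $g$ is
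\begin{equation*}
\hat{g}_{ab}(x)=\delta _{ab}-\tfrac{1}{3}R_{p}(\partial _{a},x,x,\partial _{b}).
\end{equation*}
By the symmetries of the curvature tensor, $R_{p}$ vanishes whenever three of its arguments lie in $P$ and the other is perpendicular to $P$. So for $x\in P$ and $i,j\leq 2<\alpha $,
\begin{align*}
\hat{g}_{i\alpha }(x)&=-\tfrac{1}{3}R_{p}(\partial _{i},x,x,\partial _{\alpha })=0,\\
\partial _{\alpha }\hat{g}_{ij}(x)&=-\tfrac{1}{3}\bigl( R_{p}(\partial _{i},\partial _{\alpha },x,\partial _{j})+R_{p}(\partial _{i},x,\partial _{\alpha },\partial _{j})\bigr) =0.
\end{align*}
The first line says that the $\partial _{\alpha }$ span the $\hat{g}$--normal spaces of the surface $S=\{x^{3}=\cdots =x^{n}=0\}$. It also gives $\partial _{j}\hat{g}_{i\alpha }=0$ on $S$. Together with the second line and (\ref{christoffel}), this shows that $\hat{\Gamma}_{ij,\alpha }=0$ on $S$. Thus, near $p$, $S$ is totally geodesic for $\hat{g}$.

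Let $\chi $ be a smooth, compactly supported function on $\mathbb{R}^{n}$ that equals $1$ on the unit ball. For small $\varepsilon >0$ set
\begin{equation*}
g_{\varepsilon }=g+\chi (x/\varepsilon )\,(\hat{g}-g).
\end{equation*}
For $k\leq 2$, the $k^{th}$ derivatives of $\hat{g}-g$ are $O(|x|^{3-k})$, and those of $\chi (x/\varepsilon )$ are $O(\varepsilon ^{-k})$. Hence $|g_{\varepsilon }-g|_{C^{2}}=O(\varepsilon )$, and in particular $g_{\varepsilon }$ is a metric when $\varepsilon $ is small. It equals $\hat{g}$ where $|x|<\varepsilon $, so $S\cap \{|x|<\varepsilon \}$ is totally geodesic for $g_{\varepsilon }$.
\end{proof}

The two parts of Theorem \ref{C2} may be proved separately, since a finite intersection of open and dense sets is open and dense. Part 1 follows from the next result, in which the curvature tensor alone supplies enough equations.

\begin{proposition}\label{high}
Let $3\leq l\leq n-1$ and $2\leq q\leq \infty $. The metrics with no partially geodesic $l$--planes form an open and dense set in the $C^{q}$--topology.
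\end{proposition}

\begin{proof}
Openness follows from the compactness of $\mathcal{G}_{l}(M)$ and the continuity of $R$ in the $C^{2}$--topology. For density, let $I$ be the set of $(i,j,k,\alpha )$ with $1\leq i<j\leq l$ and $i\leq k\leq l<\alpha \leq n$. Since $l\geq 3$,
\begin{equation}\label{count 2}
|I|=c\sum_{i=1}^{l}(l-i)(l-i+1)=\frac{l^{2}-1}{3}\,lc\geq \frac{8}{3}\,lc>l+c+lc.
\end{equation}
Given $\xi \in \mathbb{R}^{I}$, define $h$ in adapted coordinates by
\begin{equation*}
h_{ik}=h_{ki}=2\sum_{j=i+1}^{l}\sum_{\alpha }\xi _{ijk\alpha }\,x^{j}x^{\alpha }\qquad (i\leq k\leq l),
\end{equation*}
with all other components zero. If $(i,j,k,\alpha )\in I$, then $i\leq \min \{j,k\}$, so $h_{jk}$ does not involve $x^{i}$. Hence
\begin{equation*}
L(h)_{ijk\alpha }=\tfrac{1}{2}\,\partial _{\alpha }\left( \partial _{j}h_{ik}-\partial _{i}h_{jk}\right) =\xi _{ijk\alpha }.
\end{equation*}
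By Lemma \ref{linear}, Lemma \ref{independent} therefore holds with $\Phi $ replaced by the list of the $\tilde{R}_{ijk\alpha }(p)$ indexed by $I$. The proof of Proposition \ref{ae} now applies to partially geodesic $l$--planes, with $F$ the list of the $\theta ^{\alpha }(R(e_{i},e_{j})e_{k})$ indexed by $I$, and with (\ref{count 2}) in place of (\ref{count}).
\end{proof}

For Part 2 we use a limiting argument from Section 3 of \cite{LP}.

\begin{proof}[Proof of Part 2 of Theorem \ref{C2}]
Let $\mathcal{S}$ be the set of metrics that have a totally geodesic surface of inradius at least $r$. We show that every metric in the $C^{2}$--closure of $\mathcal{S}$ has a nearly geodesic plane. The complement of that closure is then open and, by Proposition \ref{ae}, dense.

Suppose $g_{m}\rightarrow g$ in the $C^{2}$--topology, with $g_{m}\in \mathcal{S}$. Let $N_{m}$ be the corresponding surfaces, and let $P_{m}$ be the tangent plane of $N_{m}$ at a point where its exponential map is defined on the open $r$--ball. Passing to a subsequence, we may assume that $P_{m}\rightarrow P$.

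Let $W\in P$ satisfy $|W|_{g}<r$, and choose $W_{m}\in P_{m}$ converging to $W$. For large $m$, the $g_{m}$--geodesic with initial velocity $W_{m}$ runs in $N_{m}$ for $t\in [0,1]$. The parallel translates of $P_{m}$ along it are tangent to $N_{m}$, so they are partially geodesic for $g_{m}$. The Christoffel symbols converge in $C^{1}$, so the geodesics, parallel translations, and curvature tensors all converge. Hence the parallel translates $P(t)$ of $P$ along the $g$--geodesic with initial velocity $W$ are partially geodesic for $g$.

If $X,Y,Z$ are parallel fields in $P(t)$, then $R(X,Y)Z\in P(t)$ for all $t\in [0,1]$. Differentiating covariantly at $t=0$ gives $(\nabla _{W}R)(X,Y)Z\in P$. By linearity this holds for all $W\in P$, so $P$ is nearly geodesic for $g$.
\end{proof}

\end{document}
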